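\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lu}{\underline{u}}
\newcommand{\uu}{\overline{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short construction of bistable transition fronts with changing shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Guo and Wang proved that finitely many bistable planar fronts, with directions in an open hemisphere, merge into a unique entire solution. We give a short proof of their theorem. The supersolution is written in closed form in terms of the soft minimum $\xi$ of the planar phases. The identity $\Delta\xi=-\alpha(1-|\nabla\xi|^2)$ reduces its verification to the profile equation, so no auxiliary hypersurface has to be analysed. Uniqueness is obtained by sliding, with the help of one family of backward rays. A reflection of $\xi$ also gives stability.

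\smallskip
\noindent\textit{Keywords: Entire solutions; Transition fronts; Soft minimum; Uniqueness; Stability.}

\noindent\textit{MSC2020: 35B08; 35K57; 35C07.}
\end{abstract}

\section{Introduction}

This paper concerns entire solutions, always with values in $[0,1]$, of the equation
\begin{equation}\label{RD}
\partial_tu-\Delta u=f(u)\quad\text{in }\R\times\R^N,\qquad N\ge2 .
\end{equation}
Here $f\in C^1([0,1])$ is bistable and unbalanced: for some $\theta\in(0,1)$,
\begin{gather*}
f(0)=f(\theta)=f(1)=0,\qquad f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\\
f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f>0 .
\end{gather*}
By Fife and McLeod \cite{FM}, there are a speed $c>0$ and a profile $g$ such that
\begin{equation}\label{PF}
g''+cg'+f(g)=0,\qquad g'<0,\qquad g(-\infty)=1,\quad g(0)=\tfrac12,\quad g(+\infty)=0,
\end{equation}
and $g'$, $g''$ decay exponentially at $\pm\infty$. Each unit vector $e$ and each $\tau\in\R$ thus give a planar front $g(x\cdot e-ct+\tau)$.

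Equation \eqref{RD} also has curved traveling fronts: V-shaped \cite{NT1}, conical \cite{HMR} and pyramidal \cite{T1,KT}. Hamel \cite{H} combined three planar fronts into a solution whose level sets change shape in time. It is a transition front in the sense of Berestycki and Hamel \cite{BH}, but not a traveling front. Guo and Wang \cite{GW} then showed that any finite number of planar fronts with directions in an open hemisphere can be combined, in exactly one way. Ninomiya and Taniguchi \cite{NT2,T2} reach polyhedral entire solutions by another route, as limits of pyramidal fronts in one more dimension.

The difficulty lies in finding a supersolution. In \cite{GW} the moving polytope is smoothed to an implicitly defined graph. The graph is compared with each facet and its derivatives are estimated up to order three. These estimates are then transferred to an approximate distance function. The later extensions to periodic media \cite{GWh} and to combustion nonlinearities \cite{SZ} rest on the same graph and the same estimates.

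We do without the graph. If $p_1,\dots,p_n$ are the phases of the planar fronts, our supersolution is
\begin{equation}\label{formula}
\uu=g\Big(\frac{\xi}{|\nabla\xi|}\Big)+\eps\big(1-|\nabla\xi|^2\big),\qquad
\xi=-\frac1\alpha\ln\sum_{i=1}^ne^{-\alpha p_i}.
\end{equation}
It is a function of just two quantities, $\xi$ and $h=1-|\nabla\xi|^2$. When $h$ is frozen, the profile equation shows that $\uu$ is a supersolution with a margin of order $\eps h$. All the remaining terms are $O(\alpha h)$, because $\Delta\xi=-\alpha h$ and $h$ is a positive combination of slowly varying exponentials. The only geometric fact we need is that a point following one front backward in time moves away from all the others.

Several ingredients are borrowed. Adding a small correction near the edges to a front with a slowly bent phase is the method of \cite{NT1,T1}. The sum of exponentials comes from \cite{GW}: the set $\{\xi=0\}$ is their surface, and on that surface $h$ appears in the proof of their Lemma~3.2. A logarithmic phase of this kind is also used for the Fisher--KPP equation in \cite{GWZ}. The uniqueness proof is a form of the sliding method of \cite{BH}, with a passage from the ridges to a facet as in \cite{GW}. The stability proof follows the plan of \cite{GW} and uses the perturbation of \cite{FM}. Our contribution is to use $\xi$ itself as the phase in the whole space, with $h$ as the correction, and to shorten each step accordingly.

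\section{Main results}

Fix $n\ge2$ distinct unit vectors $e_1,\dots,e_n$ and a unit vector $e_0$ with
\[
\gamma:=\min_{1\le i\le n}e_i\cdot e_0>0 .
\]
For $\tau\in\R^n$ and $z=(t,x)$ put $p_i(z)=x\cdot e_i-ct+\tau_i$. Let $p(z)\le q(z)$ be the smallest and the second smallest of $p_1(z),\dots,p_n(z)$, counted with multiplicity. The gap $q-p$ does not depend on $t$. The ridges of the polytope $\{p\ge0\}$ form the set
\[
\cR=\{z\in\R\times\R^N;\ p(z)=q(z)=0\}.
\]
We also write
\[
\lu=\max_{1\le i\le n}g(p_i)=g(p).
\]
The following is the main theorem of Guo and Wang \cite[Theorem 2.1]{GW}.

\begin{theorem}[Existence and uniqueness]\label{Th1}
For every $\tau\in\R^n$, equation \eqref{RD} has exactly one entire solution $U=U_\tau$ such that
\begin{equation}\label{asy}
|U(z)-\lu(z)|\to0\quad\text{uniformly as }d(z,\cR)\to+\infty .
\end{equation}
It satisfies $\lu<U<1$ in $\R\times\R^N$, and it has the following properties.
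\begin{enumerate}
\item If $\min_i(x_0\cdot e_i-ct_0)\ge0$, then $U(t-t_0,x-x_0)\ge U(t,x)$ everywhere. The inequality is strict if this minimum is positive.
\item $U_\tau$ is strictly decreasing in each $\tau_i$. The functions $U_\tau$, $\nabla U_\tau$, $\nabla^2U_\tau$ and $\partial_tU_\tau$ depend continuously on $\tau$, uniformly in $\R\times\R^N$.
\end{enumerate}
\end{theorem}

The same formula also yields their stability theorem \cite[Theorem 2.3]{GW}. Let $\cR_0=\{x;\ (0,x)\in\cR\}$.

\begin{theorem}[Stability]\label{Th2}
Let $u$ solve \eqref{RD} for $t>0$, with an initial value $0\le u_0\le1$ such that $|u_0(x)-\lu(0,x)|\to0$ uniformly as $d(x,\cR_0)\to+\infty$. Then
\[
\sup_{x\in\R^N}|u(t,x)-U(t,x)|\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

Section 3 contains the complete proof of Theorem \ref{Th1}, and Section 4 adds that of Theorem \ref{Th2}. The characterization of transition fronts in \cite[Theorem 2.6]{GW} is a separate result, which we do not treat.

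\medskip
\noindent{\bf Notations and standard facts.}
\begin{itemize}
\item We extend $f$ to a $C^1$ function on $\R$ that is affine on each side of $[0,1]$. We set $L=\max|f'|$ and $\cN u=\partial_tu-\Delta u-f(u)$.

\item Fix $\mu>0$ and $\sigma\in(0,1/4)$ such that $f'\le-\mu$ outside $(2\sigma,1-2\sigma)$. Fix $K>0$ such that $K|g'|\ge L+\mu$ on the compact set $\{\sigma\le g\le1-\sigma\}$. Considering this set and its complement in turn, we get
\begin{equation}\label{key}
K|g'(y)|-f'(\lambda)\ge\mu\qquad\text{whenever }|\lambda-g(y)|\le\sigma .
\end{equation}

\item From parabolic theory (see \cite{L}) we use the maximum principle for bounded functions, interior estimates and the Harnack inequality. The interior estimates bound all entire solutions uniformly in $C^{1+1/4,\,2+1/2}(\R\times\R^N)$. If $u\ge v$ are entire solutions, then $u-v$ solves a linear heat equation with a potential bounded by $L$. The Harnack inequality therefore gives, for $T>0$,
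\begin{equation}\label{harnack}
(u-v)(t-T,x')\le C\,(u-v)(t,x),\qquad C=C(N,L,T,|x-x'|).
\end{equation}
\end{itemize}

\section{Existence and uniqueness: Proof of Theorem \ref{Th1}}

\subsection{A phase with asymptotic planes}

Let $\nu_i=(1,ce_i)\in\R\times\R^N$ and $\kappa=c\min_{i\ne j}(1-e_i\cdot e_j)>0$. For all $z$ and $T$,
\begin{equation}\label{ray}
p_j(z-T\nu_i)=p_j(z)+cT(1-e_i\cdot e_j).
\end{equation}
So along a backward ray $z-T\nu_i$, $T\ge0$, the phase $p_i$ is constant and every other phase grows at rate at least $\kappa$.

\begin{lemma}\label{dist}
There is $C>0$ such that $C^{-1}d(z,\cR)\le|p(z)|+(q-p)(z)\le C\,d(z,\cR)$.
\end{lemma}

\begin{proof}
The middle expression is Lipschitz and vanishes on $\cR$, which gives the second inequality. For the first, shift $z$ in time by $p(z)/c$. This gives a point $z'$ with the same gap and with $p(z')=p_i(z')=0$ for some $i$. Along the forward ray $z'+T\nu_i$ the phase $p_i$ remains $0$, while $\min_{j\ne i}p_j$ starts from $(q-p)(z)$ and decreases at rate at least $\kappa$. Hence the ray meets $\cR$ for some $T\le(q-p)(z)/\kappa$.
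\end{proof}

For $0<\alpha\le1$ define
\[
\xi=-\frac1\alpha\ln\sum_{i=1}^ne^{-\alpha p_i},\qquad h=1-|\nabla\xi|^2 .
\]

\begin{lemma}\label{phase}
We have $0\le h\le1-\gamma^2$ and
\begin{gather}
\partial_t\xi=-c,\qquad |\Delta\xi|+|\nabla h|+|\Delta h|\le21\alpha|h|,\label{slow}\\
\frac h{4\alpha}\le p-\xi\le\frac1\alpha\ln\big(1+(n-1)e^{-\alpha(q-p)}\big).\label{close}
\end{gather}
\end{lemma}

\begin{proof}
The weights $w_i=e^{\alpha(\xi-p_i)}$ are positive and sum to $1$. Differentiation gives $\partial_t\xi=-c$ and
\[
\nabla\xi=\sum_iw_ie_i,\qquad
\Delta\xi=\alpha\sum_iw_i(\nabla\xi-e_i)\cdot e_i=-\alpha h,\qquad
h=\sum_{i,j}(1-e_i\cdot e_j)\,w_iw_j .
\]
Thus $\gamma\le e_0\cdot\nabla\xi\le|\nabla\xi|\le1$. The exponent in $w_iw_j=e^{\alpha(2\xi-p_i-p_j)}$ has gradient of length at most $4\alpha$ and Laplacian $-2\alpha^2h$. Therefore
\begin{equation}\label{ww}
|\nabla(w_iw_j)|\le4\alpha\,w_iw_j,\qquad|\Delta(w_iw_j)|\le16\alpha^2w_iw_j .
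\end{equation}
Since the coefficients $1-e_i\cdot e_j$ are nonnegative, \eqref{slow} follows.

The upper bound in \eqref{close} follows from $e^{\alpha(p-\xi)}=\sum_je^{-\alpha(p_j-p)}$. For every $i$ we have
\begin{equation}\label{chain}
h\le h+|\nabla\xi-e_i|^2=2(1-e_i\cdot\nabla\xi)\le4(1-w_i)\le-4\ln w_i=4\alpha(p_i-\xi),
\end{equation}
which gives the lower bound.
\end{proof}

\subsection{A pair of sub- and supersolutions}

The subsolution is $\lu$. For the supersolution we first treat $h$ as an independent variable. Given $0<\eps\le\eps_0:=\min\{\sigma/9,\,c/(12K)\}$, let
\[
G(r,h)=g\Big(\frac r{\sqrt{1-h}}\Big)+\eps h,\qquad r\in\R,\quad-8\le h\le1-\gamma^2 .
\]
Negative values of $h$ are used only in Section 4. We abbreviate $a=\sqrt{1-h}\in[\gamma,3]$ and $y=r/a$. Since $g'$ and $g''$ decay exponentially, the first and second derivatives of $G$ are bounded by a constant depending only on $f$ and $\gamma$.

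\begin{lemma}\label{profile}
\begin{enumerate}
\item[(i)] $-cG_r-(1-h)G_{rr}-f(G)=hB$ for some $B=B(r,h)\ge\mu\eps$.
\item[(ii)] There is $A=A(\eps)>0$ such that $G(r,h)\ge g(r+Ah)$ for $h\ge0$, and $G(r,h)\le g(r+Ah)$ for $h\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{PF} and the mean value theorem, the left-hand side equals
\[
c\Big(\frac1a-1\Big)|g'(y)|+f(g(y))-f(g(y)+\eps h)
=h\Big[\frac{c\,|g'(y)|}{a(1+a)}-\eps f'(\lambda)\Big],
\]
where $|\lambda-g(y)|\le8\eps\le\sigma$. As $c/(a(1+a))\ge c/12\ge\eps K$, the bracket is at least $\mu\eps$ by \eqref{key}.

(ii) Choose $Y>0$ with $y|g'(y)|\le2\gamma^2\eps$ for $y\ge Y$, and let $A=Y/(2\gamma)$. Then
\[
G_h-AG_r=\eps+\frac{|g'(y)|}a\Big(A-\frac y{2a}\Big)\ge0 .
\]
Indeed, the parenthesis is nonnegative for $y\le Y$, and $y|g'(y)|/(2a^2)\le\eps$ for $y\ge Y$. So $G$ is nondecreasing in the direction $(-A,1)$. Now compare its values at $(r+Ah,0)$ and $(r,h)$.
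\end{proof}

Let $\uu=G(\xi,h)$. This is the function \eqref{formula}.

\begin{lemma}\label{super}
For each $\eps\in(0,\eps_0]$ and all sufficiently small $\alpha>0$,
\[
\cN\uu\ge0,\qquad\uu\ge\lu,\qquad\limsup_{d(z,\cR)\to+\infty}(\uu-\lu)(z)\le\eps .
\]
\end{lemma}

\begin{proof}
We have $\partial_t\xi=-c$, $\partial_th=0$ and $|\nabla\xi|^2=1-h$. The chain rule and Lemma \ref{profile}(i) give
\begin{equation}\label{main}
\cN\big(G(\xi,h)\big)=hB-\Big[G_r\Delta\xi+2G_{rh}\nabla\xi\cdot\nabla h+G_{hh}|\nabla h|^2+G_h\Delta h\Big].
\end{equation}
By \eqref{slow}, the bracket is at most $C\alpha|h|$ in absolute value, with $C=C(f,\gamma)$. Hence $\cN\uu\ge(\mu\eps-C\alpha)h\ge0$ if $\alpha\le\mu\eps/C$.

If also $4\alpha A\le1$, then $\xi+Ah\le p$ by \eqref{close}. Lemma \ref{profile}(ii) then gives $\uu\ge g(\xi+Ah)\ge g(p)=\lu$.

Finally, consider a sequence with $d(z,\cR)\to+\infty$. By Lemma \ref{dist} we may assume that $p\to\pm\infty$ or that $q-p\to+\infty$. In the first case $\xi/|\nabla\xi|$ has the same limit as $p$, by \eqref{close}, so $\uu-\lu=\eps h+o(1)\le\eps+o(1)$. In the second case \eqref{close} gives $\xi-p\to0$ and $h\to0$. Since $G$ is Lipschitz, $\uu-\lu=G(\xi,h)-G(p,0)\to0$.
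\end{proof}

\subsection{Existence of entire solutions}

\begin{proposition}\label{exist}
There is an entire solution $U_\tau\ge\lu$ satisfying \eqref{asy}. If $\tau_i\le\tau_i'$ for all $i$, then $U_\tau\ge U_{\tau'}$.
\end{proposition}

\begin{proof}
For $m\in\mathbb N$, let $u_m$ solve \eqref{RD} for $t>-m$ with $u_m(-m,\cdot)=\lu(-m,\cdot)$. Comparison with each $g(p_i)$, with $1$ and with $\uu$ gives
\[
\lu\le u_m\le\min\{1,\uu\}
\]
for all $\eps$ and $\alpha$ allowed by Lemma \ref{super}. In particular $u_{m+1}\ge u_m$, since this holds at $t=-m$. By interior estimates, $U_\tau=\lim u_m$ is an entire solution with the same bounds. It does not depend on $\eps$ or $\alpha$, so Lemma \ref{super} yields \eqref{asy}. Lastly, $\lu$ is nonincreasing in each $\tau_i$, and hence so are $u_m$ and $U_\tau$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Any two entire solutions $u$, $v$ satisfying \eqref{asy} are equal.
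\end{proposition}

\begin{proof}
By Lemma \ref{dist}, both solutions tend uniformly to $0$ as $p\to+\infty$ and to $1$ as $p\to-\infty$. Choose $\rho>0$ such that $v\le\sigma$ in $\{p\ge\rho\}$ and $u\ge1-\sigma$ in $\{p\le-\rho\}$, and let $S=\{|p|\le\rho\}$. Put $u^s(t,x)=u(t+s,x)$ for $0<s<\infty$ and $u^\infty\equiv1$. The map $s\mapsto u^s$ is continuous on $(0,\infty]$, pointwise in $\R\times\R^N$ and uniformly on $S$. So the set
\[
I=\{s\in(0,\infty];\ u^s\ge v\text{ in }\R\times\R^N\}
\]
is closed in $(0,\infty]$, and it contains $\infty$. The next two steps show that it is also open.

\smallskip
\noindent{\bf Step 1. If $u^s\ge v$ on $S$, then $s\in I$.} Let $W=v-u^s$. At a point where $W>0$, either $p>\rho$ and $u^s<v\le\sigma$, or $p<-\rho$ and $1-\sigma\le u^s<v$. In both cases $\partial_tW-\Delta W\le-\mu W$ at that point. The maximum principle gives $W\le e^{-\mu(t-t_0)}$ for $t\ge t_0$. Letting $t_0\to-\infty$, we get $W\le0$.

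\smallskip
\noindent{\bf Step 2. If $s\in I$, then $\inf_S(u^s-v)>0$.} Let
\[
2\eta=\min_{|r|\le\rho}\big(g(r-cs)-g(r)\big)>0,
\]
where $g(r-cs)=1$ if $s=\infty$. Given $z\in S$, choose $i$ with $p(z)=p_i(z)$ and put $z_T=z-T\nu_i$. By \eqref{ray}, $p(z_T)=p(z)$, and the gap $q-p$ is at least $\kappa T$ at $z_T$ and at all its time shifts. By Lemma \ref{dist} and \eqref{asy}, we can therefore fix $T>0$, independent of $z$, such that
\[
u^s(z_T)\ge g(p(z)-cs)-\frac\eta2,\qquad v(z_T)\le g(p(z))+\frac\eta2 .
\]
Now \eqref{harnack} gives $\eta\le(u^s-v)(z_T)\le C(u^s-v)(z)$, with $C$ independent of $z$.

\smallskip
Thus $I=(0,\infty]$. Letting $s\to0$ gives $u\ge v$, and by symmetry $u=v$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th1}]
By \eqref{ray}, Lemma \ref{dist} and \eqref{asy}, for every $z$ and $i$,
\[
U_\tau(z-T\nu_i)\to g(p_i(z))\in(0,1)\quad\text{as }T\to+\infty .
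\]
By \eqref{harnack}, two ordered entire solutions that agree at $z$ agree along the whole ray $z-T\nu_i$, $T>0$. Along this ray, $1$ stays equal to $1$ and $g(p_j)\to0$ for $j\ne i$. Moreover $U_{\tau'}\to g(p_i(z)+\tau_i'-\tau_i)$. Hence $g(p_j)<U_\tau<1$ for all $j$, and $U_\tau>U_{\tau'}$ whenever $\tau\le\tau'$ componentwise and $\tau\ne\tau'$.

A translation of $(t,x)$ only changes the shifts. By uniqueness,
\[
U_\tau(t-t_0,x-x_0)=U_{\tau-b}(t,x),\qquad b_i=x_0\cdot e_i-ct_0 ,
\]
and property 1 follows. With $\delta=\max_i|\tau_i-\tau_i'|$, the same identity gives
\[
U_\tau(t-\delta/c,x)\le U_{\tau'}(t,x)\le U_\tau(t+\delta/c,x).
\]
So $\|U_{\tau'}-U_\tau\|_\infty\le\|\partial_tU_\tau\|_\infty\,\delta/c$. Interpolation with the uniform $C^{1+1/4,\,2+1/2}$ bound gives the continuity of the derivatives. This proves property 2.
\end{proof}

\begin{remark}
The admissible values of $\eps$ and $\alpha$ in Lemma \ref{super} depend only on $f$ and $\gamma$. They do not depend on the dimension, on the number of fronts or on how close the directions are to each other.
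\end{remark}

\section{Stability of the entire solution}

\subsection{Subsolutions}

In \cite{GW}, a new polytope and a new surface are built for each facet. Here it is enough to reflect $\xi$ in $p_i$. Put
\[
\xi_i=2p_i-\xi,\qquad h_i=1-|\nabla\xi_i|^2,\qquad\lu_i=G(\xi_i,h_i).
\]

\begin{lemma}\label{sub}
We have $-8\le h_i\le0$. For each $\eps\in(0,\eps_0]$ and all sufficiently small $\alpha>0$,
\[
\cN\lu_i\le0,\qquad\lu_i\le\lu,\qquad\liminf_{d(z,\cR)\to+\infty}\big(\max_i\lu_i-\lu\big)(z)\ge-8\eps .
\]
\end{lemma}

\begin{proof}
Clearly $|\nabla\xi_i|\le3$. Expanding the squares, we find
\[
-h_i=4(1-e_i\cdot\nabla\xi)-h=\frac12\sum_{j,k}|2e_i-e_j-e_k|^2\,w_jw_k .
\]
The first expression and \eqref{chain} give
\begin{equation}\label{hi}
h\le-h_i\le8\alpha(p_i-\xi).
\end{equation}
The second expression, \eqref{ww} and $\Delta\xi_i=\alpha h$ then show that $(\xi_i,h_i)$ satisfies \eqref{slow}. So \eqref{main} applies to this pair, and $\cN\lu_i\le-(\mu\eps-C\alpha)|h_i|\le0$ for small $\alpha$.

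If $8\alpha A\le1$, then $\xi_i+Ah_i\ge p_i$ by \eqref{hi}. Hence $\lu_i\le g(p_i)\le\lu$ by Lemma \ref{profile}(ii).

For the last assertion, choose at each point an index $i$ with $p_i=p$. Then $\xi_i-p=p-\xi$ and $|h_i|\le8\alpha(p-\xi)$. We use \eqref{close} as in Lemma \ref{super}. If $p\to\pm\infty$, then $\lu_i-\lu=\eps h_i+o(1)$. If $q-p\to+\infty$, then $\lu_i-\lu\to0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
{\bf Step 1. The solution $u$ satisfies \eqref{asy} in $\{t\ge0\}$.} Fix $\eps\in(0,\eps_0]$. Choose $\rho$ such that $|u_0-\lu(0,\cdot)|\le\eps$ where $d(x,\cR_0)\ge\rho$. Where $t=0$ and $d(x,\cR_0)<\rho$, all the $p_j$ are at least $-\rho$ and two of them are at most $\rho$. At such points
\[
\xi\le\rho-\frac{\ln2}\alpha,\qquad\xi_i\ge-3\rho+\frac{\ln2}\alpha,
\]
so $\uu\ge1-\eps$ and $\lu_i\le\eps$ if $\alpha$ is small. Fix such an $\alpha$, for which Lemmas \ref{super} and \ref{sub} also hold. Then
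\[
\lu_i(0,\cdot)-\eps\le u_0\le\uu(0,\cdot)+\eps\quad\text{in }\R^N .
\]

Let $(V,\delta)$ be either $(\uu,\eps)$ or $(\lu_i,-\eps)$. With $\omega=3K/(c\mu)$, set
\[
\widetilde V(t,x)=V\big(t+\omega\delta(1-e^{-\mu t}),x\big)+\delta e^{-\mu t},\qquad t\ge0 .
\]
In the notation of Section 3.2 we have $\partial_tV=c|g'(y)|/a$. Evaluating $V$ at the shifted time, we obtain
\[
\cN\widetilde V=\cN V+\delta e^{-\mu t}\big(\omega\mu\,\partial_tV-\mu-f'(\lambda)\big),\qquad|\lambda-g(y)|\le9\eps\le\sigma .
\]
Since $\omega\mu\,\partial_tV\ge K|g'(y)|$, the parenthesis is nonnegative by \eqref{key}. So $\widetilde V$ is a supersolution in the first case and a subsolution in the second. Also $|\widetilde V-V|\le C\eps$, where $C=1+\omega c\|g'\|_\infty/\gamma$ is independent of $\eps$ and $\alpha$. By comparison,
\[
\max_i\lu_i-C\eps\le u\le\uu+C\eps\quad\text{for }t\ge0 .
\]
As $\eps$ is arbitrary, Lemmas \ref{super} and \ref{sub} prove the claim.

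\smallskip
\noindent{\bf Step 2. Convergence.} Suppose that $|u-U|(z_k)\ge\eta>0$ for some $z_k=(t_k,x_k)$ with $t_k\to+\infty$. By Step 1 and \eqref{asy}, $d(z_k,\cR)$ is bounded, and hence so are $p(z_k)$ and $q(z_k)$. Along a subsequence, $p_i(z_k)\to\tau_i'\in(-\infty,+\infty]$ for each $i$, and $J=\{i;\ \tau_i'<+\infty\}$ has at least two elements. The functions $p(z_k+\cdot)$ and $q(z_k+\cdot)$ converge pointwise to the corresponding functions of the family $(e_i,\tau_i')_{i\in J}$.

Along a further subsequence, $u(z_k+\cdot)$ and $U(z_k+\cdot)$ converge locally uniformly to entire solutions. By Lemma \ref{dist}, applied to both families, the two limits satisfy \eqref{asy} for the new family. They coincide by Proposition \ref{unique}. But they differ by at least $\eta$ at the origin, a contradiction.
\end{proof}

\end{document}
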